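\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Factorisation chains on curved surfaces:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ferapontov--Veselov classification of factorisation chains for Schr\"odinger operators with magnetic fields on a surface is derived from one application of the product rule. Whichever factors are chosen, a step of the chain acts on the magnetic field $B$ and the potential $U$ as the shift $t\to t\pm1$ acts on the polynomial $Kt^2+2Bt+U$, where $K$ is the Gaussian curvature. The chains have two, three or infinitely many terms because a quadratic polynomial is determined by three of its values.
\end{abstract}

\section{Introduction}

Exchanging the factors of a differential operator,
$$
L=D_1D_2+c\ \longrightarrow\ \tilde L=D_2D_1+c,\qquad c=const,
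$$
is a device of classical origin (see Darboux \cite{D}), which became a tool of quantum mechanics through the work of Schr\"odinger \cite{Sch} and of Infeld and Hull \cite{IH}. Repeating it, with a new constant each time, produces a {\it factorisation chain}. For magnetic fields in the plane, factorisation underlies the results of Aharonov and Casher \cite{AC} and of Novikov and Veselov \cite{NV}.

In 2000 Ferapontov and Veselov found all the factorisation chains on a curved surface \cite[Theorem 2]{FV}. Two terms are possible with any magnetic field. Three terms require the field and the potential of the middle operator to be constant. Anything longer requires constant curvature, and then the chain is infinite. This is the main theorem of \cite{FV}, and our aim is to give a simpler proof of it.

The proof in \cite{FV} starts from a criterion for factorisability. It then describes all the factorisations of a given operator, observes that they give gauge equivalent results, and computes the result for one preferred choice. After that the chain is prolonged term by term, for each of the two types of factorisation. The change of the magnetic field in one step can also be obtained from the supersymmetry of the Pauli operator \cite{KL}, or from the Bochner--Kodaira identity on a ladder of line bundles (see \cite{P}, \cite{Ch} and the recent papers \cite{LWX}, \cite{QSW}). These derivations need more geometry, and they too concern one distinguished pair of factors.

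Our proof rests on two observations. The first is that no factors need to be chosen. If they are left arbitrary, their leading coefficients $p,q$ enter the answer only through $\ln p+\ln q=\ln pq$, which is fixed by the metric. One calculation then gives the necessity in the criterion, the new field and the new potential, for both types of step at once. The description of all factorisations and the reduction by gauge equivalence drop out. The second observation is that the steps are translations of a quadratic polynomial, so that chains of all lengths and in both directions are given by one formula. The original proof is already elementary, and what we gain is a smaller number of steps.

The ingredients have a long history. Comparing the two orderings of first order factors is the classical way to introduce the Laplace invariants \cite{D}, \cite{NV}. The notation and the formula $\tilde B=B+K$ come from \cite{FV}. Factorisation constants quadratic in the index are familiar from \cite{IH}, and our $E(j)$ below is the usual expression for the Landau levels, taken here with variable coefficients.

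Section 2 contains the whole proof and uses no result of \cite{FV}. In section 3 we identify the two chains behind the applications in that paper.

\section{Factorisation chains: local theory}

Let $M^2$ be an oriented surface whose metric in a complex chart is $ds^2=dz\,d\bar z/h^2$. All functions are assumed smooth. Put $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $w=4h^2$. The Laplace--Beltrami operator and the Gaussian curvature are then
\begin{equation}
\Delta_h=w\,\partial\bar\partial,\qquad K=\Delta_h\ln h=\frac w2\,(\ln w)_{z\bar z}.
\label{K}
\end{equation}
A Schr\"odinger operator with {\it potential} $U$ and {\it magnetic field} $B$ is
$$
L=-\frac w2\,(\nabla\bar\nabla+\bar\nabla\nabla)+U,\qquad
\nabla=\partial+a,\quad \bar\nabla=\bar\partial+b,
$$
\begin{equation}
B=\frac w2\,[\nabla,\bar\nabla]=\frac w2\,(b_z-a_{\bar z}).
\label{B}
\end{equation}
Equivalently,
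\begin{equation}
L=-w\,\nabla\bar\nabla+(U+B)=-w\,\bar\nabla\nabla+(U-B).
\label{two}
\end{equation}
Each of the two forms in (\ref{two}) is unique: the first order terms of $L$ determine $a$ and $b$, and the free term then determines $U\pm B$. A real vector potential corresponds to $b=-\bar a$, but as in \cite{FV} complex gauges are allowed. Operators are recorded by their gauge classes, written $(B,U)$.

Consider first order operators
$$
P=p\,\partial+p_0,\qquad Q=q\,\bar\partial+q_0 .
$$
If $L=PQ+c$ locally, with a constant $c$, the passage to $QP+c$ is called an {\it $\alpha$-step at the level $c$}. The opposite passage, from $QP+c$ to $PQ+c$, is a {\it $\beta$-step}. A factorisation chain is any succession of such steps.

\begin{theorem}
An operator from the class $(B,U)$ admits an $\alpha$-step at the level $c$ iff $U+B=c$, and a $\beta$-step iff $U-B=c$. For every choice of the factors the step is
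\begin{equation}
(B,U)\longrightarrow(B\pm K,\ U\pm2B+K),
\label{step}
\end{equation}
with the upper signs for $\alpha$ and the lower signs for $\beta$.
\end{theorem}

If $U+B=c$ or $U-B=c$, the required factorisation is displayed in (\ref{two}). Conversely, let $L=PQ+c$ and $\tilde L=QP+c$ belong to the classes $(B,U)$ and $(\tilde B,\tilde U)$. The leading terms give $pq=-w$. Hence $p$ and $q$ have no zeros, and we may write $P=p(\partial+r)$, $Q=q(\bar\partial+s)$. By the product rule,
$$
L=-w\Big(\partial+r+\frac{q_z}{q}\Big)(\bar\partial+s)+c,\qquad
\tilde L=-w\Big(\bar\partial+s+\frac{p_{\bar z}}{p}\Big)(\partial+r)+c .
$$
These are the first form (\ref{two}) of $L$ and the second form of $\tilde L$. Reading off the free terms, and the magnetic fields by (\ref{B}), we get
\begin{equation}
U+B=c=\tilde U-\tilde B,\qquad
\tilde B-B=\frac w2\,(\ln p+\ln q)_{z\bar z}=\frac w2\,(\ln w)_{z\bar z}=K,
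\label{link}
\end{equation}
with any local branches of the logarithms. Solving (\ref{link}) for $(\tilde B,\tilde U)$ gives the upper signs in (\ref{step}), and solving it for $(B,U)$ gives the lower signs. Theorem 1 is proved.

\medskip

Now notice that (\ref{step}) is the effect of the shift $t\to t\pm1$ on the polynomial $Kt^2+2Bt+U$. Take any chain and any one of its members $(B,U)$. Give this member the position $0$, and let $\alpha$-steps increase the position by $1$ and $\beta$-steps decrease it by $1$. The member in position $j\in{\bf Z}$ is then obtained by the shift $t\to t+j$:
\begin{equation}
(B_j,U_j)=(B+jK,\ U+2jB+j^2K).
\label{orbit}
\end{equation}
By Theorem 1 one can step between the positions $j$ and $j+1$, in either direction, exactly when the function
$$
E(j)=U_j+B_j=U_{j+1}-B_{j+1}=U+(2j+1)B+j(j+1)K
$$
is constant on $M^2$. The positions visited by a chain are consecutive integers, so only the values
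$$
E(-1)=U-B,\qquad E(0)=U+B,\qquad E(1)=U+3B+2K
$$
have to be examined.

\begin{itemize}
\item Two positions, numbered $0,1$, require only that $U+B$ be constant.
\item Three positions, numbered $-1,0,1$, require that $U-B$ and $U+B$ be constant, i.e.\ that $B$ and $U$ be constant.
\item Four positions, numbered $-1,0,1,2$, require in addition that $K$ be constant. Then every $E(j)$ is constant and all positions are accessible.
\end{itemize}

Adding one constant to all the potentials, we can make $U=-B$ in the first case and $U=B=c$ in the other two. Substitution into (\ref{orbit}) gives the classification. In it, arrows to the right are $\alpha$-steps and arrows to the left are $\beta$-steps.

\begin{theorem}[Ferapontov--Veselov]
Up to a common additive constant in the potentials, the factorisation chains on $M^2$ are precisely the walks along the following sequences:

\noindent 1) for an arbitrary magnetic field $B$,
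$$
(B,\,-B)\ \rightleftarrows\ (B+K,\ B+K);
$$
2) for an arbitrary constant $c$,
$$
(c-K,\ K-c)\ \rightleftarrows\ (c,\,c)\ \rightleftarrows\ (c+K,\ 3c+K);
$$
3) for an arbitrary constant $c$, provided the curvature $K=K_0$ is constant,
$$
\cdots\ \rightleftarrows\ \big(c+mK_0,\ (2m+1)c+m^2K_0\big)\ \rightleftarrows\ \cdots,\qquad m\in{\bf Z}.
$$
In particular, a chain of four or more terms which never retraces a step exists iff the curvature is constant. All its magnetic fields and potentials are then constant, and it extends indefinitely in both directions.
\end{theorem}

Read from left to right, these are the three $\alpha$-chains listed in \cite{FV}. The three $\beta$-chains listed there are the same sequences read from right to left, after renaming $B+K$ as $B$ in 1) and subtracting $2c$ from the potentials in 2) and 3). Chains which mix the two types of step are covered as well.

\medskip

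{\bf Remark.} All the chains can be realised with real vector potentials. For an $\alpha$-step take $P=-2h(\nabla-h_z/h)$ and $Q=2h\bar\nabla$. The new coefficients are $a-h_z/h$ and $b+h_{\bar z}/h$, so the condition $b=-\bar a$ is preserved. For a $\beta$-step take $P=-2h\nabla$ and $Q=2h(\bar\nabla-h_{\bar z}/h)$. This is the symmetric gauge mentioned in \cite{FV}.

\section{Examples}

We only locate the relevant chains here. The global spectral analysis and the theory of Laplace transformations in \cite{FV} are separate from the classification, and we do not reprove them.

\medskip

{\bf Example 1. Landau operators.} If $B$ and $K$ are constant, the chain through $(B,0)$ is infinite and its steps occur at the levels
$$
E(j)=(2j+1)B+j(j+1)K .
$$
On the unit sphere, with $2B$ a positive integer and $j\ge0$, these numbers are known to form the spectrum of the Dirac monopole \cite{WY}, \cite{FV}.

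\medskip

{\bf Example 2. The Laplace--Beltrami operator.} For $-\Delta_h$, which belongs to the class $(0,0)$, we have $E(j)=j(j+1)K$. Its two roots $j=-1,0$ give the chain
$$
(-K,K)\ \rightleftarrows\ (0,0)\ \rightleftarrows\ (K,K)
$$
on every surface. The end terms are the operators of \cite[Theorem 4]{FV}. As observed there, they inherit the integrals of $-\Delta_h=D_1D_2$: if $F$ commutes with $D_1D_2$, then
$$
(D_2D_1)(D_2FD_1)=D_2F(D_1D_2)D_1=(D_2FD_1)(D_2D_1).
$$

\end{document}
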